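\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On a Fluctuation Theorem between arbitrary forces \\
for aging trap models in finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aging dynamics of the disordered trap model satisfies a known non-linear Fluctuation Theorem, which relates the diffusion fronts produced by two opposite forces but determines neither of them. We prove that in any dimension $d\geq 2$ the long-time dynamics obeys a relation between arbitrary sequences of forces, including zero force. In a typical sample, all multi-time diffusion fronts are governed by a single process, and a force $f$ multiplies the rate of its clock by an explicit ratio $\kappa$ of lattice Green functions. For a force acting during a time $t$ after a waiting time $t_w$, we obtain the following results:
(i) the full non-linear response is given by the zero-force mean-square displacement over the dilated duration $\kappa t$, uniformly in $f$ and in $t/t_w$;
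(ii) for weak forces, the Einstein relation holds if and only if $(\kappa-1)t/(t+t_w)\to0$, so that it never breaks down for $d\geq3$;
(iii) for finite forces, the Laplace transform of the driven front coincides with the Fourier transform of the unperturbed front.
In $d=1$, we prove bounds that locate the end of the linear regime at all ages.
\end{abstract}

\maketitle

\section{Introduction}

Two kinds of relations connect response and fluctuations away from equilibrium. Fluctuation Theorems \cite{ft} hold for forces of any strength, but they are symmetries: they compare a process with a reversed one and do not determine either. Fluctuation-Dissipation Relations do determine the response from the unperturbed dynamics. They have been extended to aging systems \cite{ck} and to general Markov dynamics \cite{bmw}, at first order in the force. For glasses there is also a phenomenological description of non-linear aging, in which a perturbation changes the rate of an internal clock called the material time \cite{material}. The existence of this clock is there an assumption.

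Trap models \cite{jp92} are a natural place to examine these ideas. For the trap model on a lattice, Monthus \cite{monthus} showed that the diffusion fronts for two opposite forces satisfy
\begin{equation}
P^{(+f)}_t(x)=e^{\beta f\cdot x}\,P^{(-f)}_t(x)
\label{old}
\end{equation}
in each sample, with a similar identity after a waiting time. She deduced the Einstein relation at fixed times and the asymmetry of the averaged front. She also argued that the linear regime ends when $\beta|f|\xi$ is of order one, where $\xi$ is the typical unperturbed displacement. However, Eq.~(\ref{old}) does not relate the force $f$ to the force zero, and so it leaves the non-linear response undetermined.

In $d=1$, the aging response has been analysed by scaling arguments and simulations \cite{bb}, and by renormalization in the limit of strong disorder \cite{monthus2}. Scaling limits have been proved for a weak force present from the start \cite{drift}. In $d\geq2$, the unbiased scaling limit is due to Ben Arous and \v{C}ern\'y \cite{bac}. Fontes and Mathieu \cite{fm} proved that the depth of the occupied trap has a universal limit for a large class of fixed jump laws, which includes a constant bias. Burov and coworkers \cite{burov,sb,zb} mapped the biased model onto a continuous time random walk. They obtained the long-time front in terms of the return probability, and found that the response is non-linear at weak force in low dimension. These works for $d\geq2$ are the closest to ours. They concern a fixed force that acts from the initial time.

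In this paper the force may be switched, reversed or rotated while the system ages, and it may be scaled in any way with time. We prove for $d\geq2$ that a material time exists and we compute it. This gives a Fluctuation Theorem between arbitrary sequences of forces (Section \ref{sft}), and an explicit non-linear response that fixes the domain of the Einstein relation (Section \ref{sresp}). Unlike Eq.~(\ref{old}), these relations hold in the limit of long times. The proofs are given in Sections \ref{scav}--\ref{sproof2}.

\section{Trap model in an external force}

In this Section we define the model and the two objects that enter the results.

\subsection{Master Equation and disorder}

The particle starts at the origin of $\mathbb Z^d$ and follows the dynamics of Ref.~\cite{monthus},
\begin{equation}
\frac{dP_t(x)}{dt}=\sum_e w_e\left[\frac{P_t(x-e)}{\tau_{x-e}}-\frac{P_t(x)}{\tau_x}\right],
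\qquad w_e=\frac{e^{\beta f\cdot e/2}}{2d},
\label{master}
\end{equation}
where $e$ runs over the $2d$ unit vectors. All forces satisfy $|f|\leq f_{\max}$, with $f_{\max}$ fixed but arbitrary. The trapping times $\tau_x\geq1$ are independent, with a common bounded density $q(\tau)\sim{\rm const}\;\tau^{-1-\mu}$ at large $\tau$, and $0<\mu<1$. In particular
\begin{equation}
\overline{\min(1,\tau/a)}\leq Ca^{-\mu}\qquad\mbox{for all }a>0 .
\label{tail}
\end{equation}
Brackets denote thermal averages in a given sample, an overline denotes the disorder average, and $\|V\|_p^p=\overline{|V|^p}$. The symbol $\sim$ means that the ratio tends to one. The positive constants $C,c$ never depend on the force or on the large time scales.

\subsection{Green function of the pure walk}

We call pure walk the case $\tau_x\equiv1$. Its total jump rate $r$, its velocity $v_f$ and its dispersion relation $\omega_f$ are
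\begin{equation}
r=1+\alpha_f=\frac1d\sum_{i=1}^d\cosh\frac{\beta f_i}{2},\qquad
v_f=\sum_e w_e\,e,\qquad
\omega_f(k)=\sum_e w_e\,(1-e^{ik\cdot e}).
\end{equation}
Let $p_T\leq C(1+T)^{-d/2}$ be its probability to be at the origin at time $T$ when $f=0$, and let
\begin{equation}
{\cal G}(\epsilon)=\int_0^\infty dT\,e^{-\epsilon T}p_T=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac1{\epsilon+\omega_0(k)} .
\end{equation}
A force changes $p_T$ into $e^{-\alpha_fT}p_T$, hence ${\cal G}(\epsilon)$ into ${\cal G}(\alpha_f+\epsilon)$. As $\epsilon\to0$, one has ${\cal G}\sim(2\epsilon)^{-1/2}$ in $d=1$ and ${\cal G}\sim\pi^{-1}\ln(1/\epsilon)$ in $d=2$, while ${\cal G}(0)$ is finite for $d\geq3$. Since $\ln{\cal G}$ is convex and decreasing,
\begin{equation}
1\leq\frac{{\cal G}(\alpha+\epsilon)}{{\cal G}(\alpha+\epsilon')}\leq\frac{{\cal G}(\epsilon)}{{\cal G}(\epsilon')}
\qquad\mbox{for }\epsilon\leq\epsilon',\ \alpha\geq0 .
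\label{slow}
\end{equation}
For $d\geq2$, two small cut-offs with $\ln\epsilon\sim\ln\epsilon'$ thus give equivalent Green functions, uniformly in the force.

\subsection{The limiting aging process}

Consider Poisson points $(a_i,z_i)$ in $(0,\infty)^2$ with intensity $da\,\nu(dz)$, where $\nu(dz)=\mu z^{-1-\mu}dz$. A particle visits these traps in the order of their labels $a_i$, and stays in trap $i$ for an exponential time of mean $z_i$. We denote by ${\cal A}(\theta)$ the label and by $Z(\theta)$ the depth of the trap occupied at time $\theta$. This is the limit process of Ref.~\cite{fm}. The process ${\cal A}$ is the inverse of the stable subordinator with Laplace exponent
\begin{equation}
\Psi(\sigma)=\int\nu(dz)\frac{\sigma z}{1+\sigma z}=\frac{\pi\mu}{\sin\pi\mu}\,\sigma^\mu .
\end{equation}
Averages over this process are written $\mathbb E$.

\section{Non-linear Response to a sequence of forces}
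\label{sft}

\subsection{A Fluctuation Theorem between arbitrary forces}

Let $t_0$ be a large time scale, and set
\begin{equation}
\rho={\rm Prob}(\tau>t_0),\qquad G_f={\cal G}(\alpha_f+\rho).
\end{equation}
We apply successively the forces $f_1,\dots,f_J$ during the times $t_1,\dots,t_J$, and we call $\Delta_jx$ the displacement during stage $j$. The number $J$ is fixed. The forces may vanish, and may depend on $t_0$ in any way.

\medskip\noindent{\bf Theorem 1.} {\it Let $d\geq2$ and $t_0\to\infty$. Suppose that the durations $t_j$ and the real wave vectors $k_j$ satisfy
\begin{equation}
\frac{t_j}{G_{f_j}t_0}\to\theta_j\in(0,\infty),\qquad
\frac{G_{f_j}\,\omega_{f_j}(k_j)}{\rho}\to\lambda_j\in\mathbb C ,
\label{match}
\end{equation}
and put $\Theta_j=\theta_1+\dots+\theta_j$. Then
\begin{equation}
\Big\langle e^{\,i\sum_jk_j\cdot\Delta_jx}\Big\rangle\longrightarrow
\mathbb E\,e^{-\sum_j\lambda_j[{\cal A}(\Theta_j)-{\cal A}(\Theta_{j-1})]},
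\label{main}
\end{equation}
in the sense that the disorder average of the modulus of the difference tends to zero.}
\medskip

The result thus holds in all samples outside a set of vanishing probability. Two experiments with arbitrary forces have the same generating function as soon as they have the same values of $t_j/G_{f_j}$ and of $G_{f_j}\omega_{f_j}(k_j)$. The identity (\ref{old}) obeys this same matching rule, with a complex wave vector, because $G_f=G_{-f}$ and $\omega_f(k)=\omega_{-f}(k-i\beta f)$.

The result has a simple interpretation. Because of its returns, the particle spends a total time of mean $G_f\tau$ in a deep trap. The number of jumps needed to discover a new site is also proportional to $G_f$. The force therefore acts on the slow dynamics through this single number.

\subsection{Consequence for the age of the system}

A first consequence is that the material time is $\int\kappa\,dt$, with the rate
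\begin{equation}
\kappa=\frac{G_0}{G_f}\geq1 .
\label{kappa0}
\end{equation}
Suppose for instance that a force acts between $t_w$ and $t_w+t$ and is then removed. By Eq.~(\ref{main}), all later diffusion fronts are those of an unperturbed system of age $t_w+\kappa t$. The pulse has made the system older by $(\kappa-1)t$. This effect is absent from the aging continuous time random walk \cite{barkai}, whose waiting times are insensitive to the force.

\subsection{Consequence for the two-time diffusion front}

A second consequence is that the driven front is determined by the unperturbed one. Let a fixed force $f\neq0$ be switched on at $t_w\to\infty$, and let $\Delta x=x(t_w+t)-x(t_w)$. Take $t_w=G_0t_0$, keep $\kappa t/t_w>0$ fixed, and keep $G_0k^2/\rho$ fixed. Then, in probability over the samples,
\begin{equation}
\big\langle e^{-p\cdot\Delta x}\big\rangle_f(t,t_w)-\big\langle e^{ik\cdot\Delta x}\big\rangle_0(\kappa t,t_w)\to0
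\qquad\mbox{for }p\parallel v_f,\quad p\cdot v_f=\frac{\kappa k^2}{2d}.
\label{front}
\end{equation}
Indeed, put $\lambda=G_0k^2/(2d\rho)$. By Theorem 1, the second term tends to $\mathbb Ee^{-\lambda\Delta{\cal A}}$, and $p\cdot\Delta x$ converges in law to $\lambda\Delta{\cal A}$ under the force. The exponential is uniformly integrable, because $e^{-2p\cdot x}$ is a supermartingale for small $p$ in the direction of $v_f$.

\section{Mean displacement for a force switched on at $t_w$}
\label{sresp}

The force is now zero up to $t_w\geq0$ and equal to $f$ afterwards. We write $t_+=t_w+t$ for the total age. The Master Equation gives
\begin{equation}
\overline{\langle\Delta x\rangle_f}=v_f\,R_f(t,t_w),\qquad
\overline{\langle|\Delta x|^2\rangle_0}=R_0(t,t_w),\qquad
R_f(t,t_w)\equiv\int_{t_w}^{t_+}dt'\,\overline{\langle1/\tau_{x(t')}\rangle_f}.
\end{equation}
Since $v_f\sim\beta f/(2d)$ for weak forces, the Einstein relation is the statement $R_f\sim R_0$.

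\subsection{A non-linear Fluctuation-Dissipation Relation}

\noindent{\bf Theorem 2.} {\it Let $d\geq2$ and $\kappa={\cal G}(t_+^{-\mu})/{\cal G}(\alpha_f+t_+^{-\mu})$. As $t_+\to\infty$, uniformly in $t\geq1$, $t_w\geq0$ and $|f|\leq f_{\max}$,
\begin{equation}
R_f(t,t_w)\sim\frac1\kappa\,R_0(\kappa t,t_w),
\label{fdr}
\end{equation}
and more explicitly}
\begin{equation}
\frac{R_f(t,t_w)}{R_0(t,t_w)}\sim\frac{(t_w+\kappa t)^\mu-t_w^\mu}{\kappa\,[(t_w+t)^\mu-t_w^\mu]} .
\label{ratio}
\end{equation}

By Eq.~(\ref{slow}), this $\kappa$ is equivalent to (\ref{kappa0}) whenever $\ln t_0\sim\ln t_+$. The ratio (\ref{ratio}) decreases from $1$ to $\kappa^{\mu-1}$ as $t/t_w$ grows. Its value at $t_w=0$ and fixed $f$ is the counterpart, for exponential sojourn times, of the result of Refs.~\cite{burov,sb}. The theorem also covers the regime $\kappa t\ll t_w$. There the mean is due to rare escapes, and it is not accessible from a limit in law.

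\subsection{Domain of the linear response for $d\geq2$}

The right-hand side of Eq.~(\ref{ratio}) is the average of $[1+(\kappa-1)t'/(t_w+t')]^{\mu-1}$ over $0<t'<t$, with the weight $(t_w+t')^{\mu-1}$. The half $t'>t/2$ carries at least a fraction $1-2^{-\mu}$ of this weight. Hence, as $t_+\to\infty$,
\begin{equation}
R_f\sim R_0\qquad\mbox{if and only if}\qquad(\kappa-1)\,\frac{t}{t+t_w}\to0 .
\label{iff}
\end{equation}

For $d\geq3$, one has $\kappa\leq{\cal G}(0)/{\cal G}(\alpha_f)$, which tends to $1$ as $f\to0$. Bounded values of $t_+$ are covered by Eq.~(\ref{duhamel}) below. We conclude that
\begin{equation}
\lim_{f\to0}\ \sup_{t\geq1,\;t_w\geq0}\left|\frac{R_f(t,t_w)}{R_0(t,t_w)}-1\right|=0\qquad(d\geq3).
\end{equation}
There is thus no time at which the linear response breaks down, although $\beta|f|\xi$ becomes arbitrarily large. The identity (\ref{old}) holds in any dimension, but the criterion $\beta|f|\xi\ll1$ drawn from it is not a necessary condition.

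For $d=2$ and weak forces,
\begin{equation}
\kappa\sim\max\left(1,\ \frac{\mu\ln t_+}{2\ln(1/\beta|f|)}\right).
\end{equation}
For $t\geq t_w$, the response therefore leaves the linear regime continuously as a function of $\ln t/\ln(1/\beta|f|)$, starting at the value $2/\mu$. This exponent agrees with the estimate of Ref.~\cite{sb}, and Eq.~(\ref{ratio}) gives the whole crossover.

\subsection{Domain of the linear response for $d=1$}

In one dimension the zero-force front remains sample dependent at long times \cite{fin}, so Theorem 1 cannot hold. We prove instead the following bounds, where $\xi(t)=t^{\mu/(1+\mu)}$.

\medskip\noindent{\bf Theorem 3.} {\it Let $d=1$ and $Y=\beta|f|\,\xi(t_+)\,t/t_+$. For all $t\geq1$, $t_w\geq0$ and $0<|f|\leq f_{\max}$,}
\begin{equation}
\left|\frac{R_f(t,t_w)}{R_0(t,t_w)}-1\right|\leq C\,Y^\mu,\qquad
\frac{R_f(t,t_w)}{R_0(t,t_w)}\leq C\,Y^{-(1-\mu)/2}.
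\label{oned}
\end{equation}

The response is thus linear for $Y\ll1$, and negligible compared with its linear value for $Y\gg1$. For $t\geq t_w$, the crossover is at the time $(\beta|f|)^{-(1+\mu)/\mu}$ of Refs.~\cite{monthus,bb}. For $t\ll t_w$, it is at the time $t_w^{1/(1+\mu)}/(\beta|f|)$ that Bertin and Bouchaud \cite{bb} predicted by scaling arguments.

\section{Effect of the removal of one trap}
\label{scav}

All the proofs compare a sample with the same sample deprived of one trap. In this Section we establish the estimates that result from this comparison.

\subsection{The sample seen from the particle}

We use the standard description by stationary fields \cite{klo}. A function $V$ of the sample defines a field $V(x)$ by translation, and we write $V=V(0)$ and $\tau=\tau_0$. Let
\begin{equation}
(L_{f,k}V)(x)=\sum_ew_e\left[e^{ik\cdot e}V(x+e)-V(x)\right],\qquad L_f=L_{f,0}.
\end{equation}
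Then $e^{t\tau^{-1}L_{f,k}}V=\langle e^{ik\cdot x(t)}V(x(t))\rangle$. With a dagger for complex conjugation, stationarity gives
\begin{equation}
\overline{L_{f,k}V}=-\omega_f(k)\,\overline V,\qquad
-{\rm Re}\,\overline{V^\dagger L_{f,k}V}=\frac12\sum_ew_e\,\overline{|e^{ik\cdot e}V(e)-V|^2}.
\label{stat}
\end{equation}
The semigroup is therefore a contraction for the squared norm $\overline{\tau|V|^2}$. Its generator is bounded, since $\tau\geq1$.

The transpose of $L_f$ is $L_{-f}$, because $\alpha_f=\alpha_{-f}$. This is the symmetry of the leaving rates identified in Ref.~\cite{monthus}. A star will denote a quantity computed with the force $-f$.

We also use the Efron-Stein inequality \cite{es}. If $V$ is a square integrable function of the independent variables $\tau_x$, and if $V^{(x)}$ does not depend on $\tau_x$, then
\begin{equation}
{\rm Var}\,V\leq\sum_x\overline{|V-V^{(x)}|^2}.
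\label{efron}
\end{equation}

\subsection{Exact identities}

Let $0<s\leq s_0$, with $s_0$ fixed, and define
\begin{equation}
g=(s\tau-L_f)^{-1}1=\int_0^\infty dt\,e^{-st}\langle1/\tau_{x(t)}\rangle\leq1/s .
\end{equation}
A tilde denotes a quantity computed with $\tau_0$ replaced by zero. Such quantities are independent of $\tau_0$. Let $K_T(x,y)$ be the propagator of the pure biased walk killed at rate $s\tau_y$ on each site $y\neq0$, and let
\begin{equation}
\tilde G(x,y)=\int_0^\infty dT\,K_T(x,y),\qquad\tilde G=\tilde G(0,0).
\end{equation}
Then $\tilde g=\sum_y\tilde G(0,y)$ and $\tilde g^*=\sum_y\tilde G(y,0)$. Restoring the trap is a perturbation of rank one, so that
\begin{equation}
g(y)=\tilde g(y)-\tilde G(y,0)\,s\tau g,\qquad g=\frac{\tilde g}{1+s\tau\tilde G}.
\label{cavity}
\end{equation}
The escape rate $1/\tilde G$ equals $r$ times the probability that an excursion from the origin does not come back alive. Killing on the first site of the excursion gives $1/\tilde G\geq rs/(r+s)$, hence $s\tilde G\leq1+s$. Taking $\tau_0=1$ in Eq.~(\ref{cavity}) then shows that $\tilde g$ is bounded at fixed $s$.

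The law of the sample seen from the particle at time $t$ has the density $\pi_t=\sum_y{\rm Prob}(x(t)=0\,|\,x(0)=y)$ with respect to the law of the disorder. It satisfies
\begin{equation}
\int_0^\infty dt\,se^{-st}\pi_t=s\tau g^*\leq s\tau\tilde g^*,\qquad
\pi_t\leq e^{st}\,\tilde g^*/\tilde G .
\label{density}
\end{equation}
The second bound holds because $\tilde G(y,0)/\tilde G$ is the Laplace transform of the hitting time of the origin from $y$.

\subsection{Bounds on the moments}

Multiply $(s\tau-L_f)g=1$ by $g^{p-1}$, with $p\geq2$, and average. H\"older's inequality gives $\overline{g^{p-1}L_fg}\leq0$, hence $\overline{s\tau g^p}\leq\overline{\tilde g^{p-1}}$. We insert Eq.~(\ref{cavity}) and average first over $\tau_0$. Since $\overline{a\tau/(1+a\tau)^p}\geq c_pa^\mu$ for $0<a\leq1+s_0$, we obtain
\begin{equation}
\overline{\tilde g^p\,\tilde G^{\mu-1}}\leq C_p\,s^{-\mu}\,\overline{\tilde g^{p-1}} .
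\end{equation}
Suppose that a number $B$ is such that $\tilde G\leq CB(1+\gamma)$ in all samples, where $\gamma=\tilde g/(s^{-\mu}B^{1-\mu})$. The last inequality then yields $\overline{\gamma^{p-1+\mu}}\leq C_p(1+\overline{\gamma^{p-1}})$. All moments are finite and $\mu>0$, so Jensen's inequality closes this bound:
\begin{equation}
\|\tilde g\|_p\leq C_p\,s^{-\mu}B^{1-\mu}\qquad\mbox{for all finite }p .
\label{moments}
\end{equation}

To find $B$, note that ${\rm Re}\,\omega_f\geq\omega_0$. By Fourier transformation, the pure biased propagator at time $T$ is at most $p_T$, and the sum of its squares is at most $p_{2T}$. Let $S(T)=\sum_yK_T(0,y)$, whose integral is $\tilde g$. We have both $K_T(0,0)\leq e^{-\alpha_fT}p_T$ and $K_T(0,0)\leq S(T/2)\,p_{T/2}$. Inserting $1\leq e^{-\epsilon T}+\min(1,\epsilon T)$ in the integral for $\tilde G$ gives, for every $\epsilon>0$,
\begin{equation}
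\tilde G\leq{\cal G}(\alpha_f+\epsilon)+C\epsilon^{\min(1,d/2)}\,\tilde g .
\label{split}
\end{equation}
For $d\geq2$, the choice $\epsilon=s^\mu$ shows that Eq.~(\ref{moments}) holds with
\begin{equation}
B=G\equiv{\cal G}(\alpha_f+s^\mu).
\end{equation}
For $d=1$, the choices $\epsilon=\xi(1/s)^{-2}$ and $\epsilon\to0$ allow $B=\xi(1/s)$ and $B=1/|f|$ respectively. Hence
\begin{equation}
\|g\|_2\leq C\min\left(\xi(1/s)^2,\ s^{-\mu}|f|^{\mu-1}\right)\qquad(d=1).
\label{mom1d}
\end{equation}

\subsection{Self-averaging of the escape rate}

Let $d\geq2$ and $\Xi=G/\tilde G$. We show that, uniformly in $f$ and for all finite $p$,
\begin{equation}
\|\Xi-1\|_p\to0\quad\mbox{as }s\to0,\qquad\|\Xi\|_p+\|1/\Xi\|_p\leq C_p\quad\mbox{for }s\leq s_0 .
\label{escape}
\end{equation}
Put $\epsilon_\pm=s^\mu\exp(\pm\sqrt{\ln(1/s)})$. By Eq.~(\ref{slow}), ${\cal G}(\alpha_f+\epsilon_\pm)\sim G$. Equations (\ref{moments}) and (\ref{split}) with $\epsilon_-$ show that $\Xi\geq1-o(1)$ with probability tending to one.

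For the opposite bound, introduce an independent exponential time of rate $\epsilon_+$. The probability that an excursion of the pure walk outlasts this time is at most $1/[r\,{\cal G}(\alpha_f+\epsilon_+)]$. An excursion that does not come back alive either outlasts this time or is killed before it. Therefore
\begin{equation}
1/\tilde G\leq1/{\cal G}(\alpha_f+\epsilon_+)+r\zeta ,
\end{equation}
where $\zeta\leq1$ is the probability of the second event. On average $1+r/\epsilon_+$ sojourns begin before the exponential time. Each is fatal with the averaged probability $\overline{s\tau/(r+s\tau)}\leq Cs^\mu$. Thus $\overline\zeta\leq C\exp(-\sqrt{\ln(1/s)})$. Since $G\leq C\ln(1/s)$, we get $\overline{(G\zeta)^p}\leq G^p\,\overline\zeta\to0$.

The two bounds prove the first statement in (\ref{escape}). The second follows, using $\Xi\leq rG$ when $s$ is not small, and $1/\Xi\leq C(1+\gamma)$.

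\subsection{Solution of the resolvent equation}

We return to the scaling of Theorem 1, with $d\geq2$, $t_0\to\infty$ and $G_f\omega_f(k)/\rho\to\lambda$. Note that ${\rm Re}\,\lambda\geq0$. Put $z=\tau/t_0$. The density of $z$, divided by $\rho$, converges pointwise to that of $\nu$ and is bounded by a constant times it.

Fix $\sigma>0$, a constant $b$, and a continuous function $\phi$ with compact support in $(0,\infty)$. Let $F$ be the bounded solution of
\begin{equation}
(\sigma z-G_fL_{f,k})\,F=z\phi(z)+b\rho .
\label{resolv}
\end{equation}
The central estimate of the paper is
\begin{equation}
|F-F_\infty(z)|\leq\frac{D}{1+z},\qquad D\mbox{ independent of }\tau_0,\qquad\|D\|_2\to0,
\label{key}
\end{equation}
where
\begin{equation}
F_\infty(z)=\frac{h+z\phi(z)}{1+\sigma z},\qquad
h=\frac1{\lambda+\Psi(\sigma)}\left[b+\int\nu(dz)\frac{z\phi(z)}{1+\sigma z}\right].
\label{finf}
\end{equation}

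To prove it, take $s=\sigma/(G_ft_0)$. Then $G\sim G_f$, and $s^{-\mu}G^{1-\mu}$ is of order $G_f/\rho$. From now on we may thus write $\Xi=G_f/\tilde G$ and $\gamma=\rho\tilde g/G_f$. Equation (\ref{escape}) still holds, and all moments of $\gamma$ and $\gamma^*$ are bounded.

Let $\eta=z(\phi-\sigma F)$. The wave vector only multiplies the Green function by a phase, so the rank-one identity reads
\begin{equation}
F(y)=\tilde F(y)+e^{-ik\cdot y}\,\frac{\tilde G(y,0)}{G_f}\,\eta,\qquad
\eta=\frac{\Xi z}{\Xi+\sigma z}\,(\phi-\sigma\tilde F).
\label{eta}
\end{equation}
The maximum principle gives $|\tilde F|\leq C(1+\gamma)$. Hence $|\eta|\leq C(1+\gamma)(1+\Xi)\min(z,1)$, and $\overline{\min(z,1)}\leq C\rho$ by Eq.~(\ref{tail}).

\subsubsection{The variance of $F$ vanishes}

We apply Eq.~(\ref{efron}), with $F^{(x)}$ obtained by removing the trap at $x$. After a translation of each term,
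\begin{equation}
{\rm Var}\,F\leq\frac{C\rho}{G_f^2}\;\overline{(1+\gamma)^2(1+\Xi)^2\sum_y\tilde G(y,0)^2}.
\end{equation}
Cutting the time interval in two gives $[\sum_yK_T(y,0)^2]^{1/2}\leq S^*(T/2)\,p_T^{1/2}\leq CS^*(T/2)\,T^{-1/2}$. The splitting used for Eq.~(\ref{split}), together with Parseval's identity, then yields
\begin{equation}
\sum_y\tilde G(y,0)^2\leq\frac{2I}{\epsilon}+C\epsilon\,(\tilde g^*)^2,\qquad
I=\int\frac{d^dk'}{(2\pi)^d}\frac{\epsilon}{|\epsilon+\omega_f(k')|^2}.
\end{equation}
With $\epsilon=\delta\rho$ we obtain ${\rm Var}\,F\leq CI/(\delta G_f^2)+C\delta$.

It remains to check that $I/G_f^2\to0$ at fixed $\delta$. For $d\geq3$, $I\to0$ by dominated convergence, since $1/\omega_0$ is integrable. For $d=2$, $I$ is bounded, and we may pass to a subsequence along which $f$ converges. If $f\to0$, then $G_f\to\infty$. Otherwise set $k'=\sqrt\epsilon\,k''$. The new integrand is at most $(1+c|k''|^2)^{-2}$, and it tends to zero almost everywhere because $|{\rm Im}\,\omega_f|/\epsilon\to\infty$. So $I\to0$. Since $\delta$ is arbitrary, ${\rm Var}\,F\to0$ in all cases.

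\subsubsection{The mean of $F$ is fixed by a sum rule}

Since $F-\tilde F=\eta/\Xi$, we have $\|F-\tilde F\|_2^2\leq C\rho$. The mean $\overline F$ is therefore bounded. Consider a subsequence along which it converges to some number $h$, so that $\|\tilde F-h\|_2\to0$. Define $F_\infty$ with this $h$, and put $\eta_\infty=z(\phi-\sigma F_\infty)=z(\phi-\sigma h)/(1+\sigma z)$. Equation (\ref{eta}) gives
\begin{equation}
\sigma z\,|F-F_\infty|=|\eta-\eta_\infty|\leq\frac{Cz}{1+z}\Big[\,|\Xi-1|(1+\gamma)+|\tilde F-h|\,\Big],
\end{equation}
which is the bound (\ref{key}).

Finally, by Eq.~(\ref{stat}), the disorder average of Eq.~(\ref{resolv}) is $G_f\omega_f(k)\overline F=\overline\eta+b\rho$. Dividing by $\rho$ and taking the limit gives $\lambda h=b+\int\nu(dz)\,\eta_\infty$. Its only solution is the value (\ref{finf}), which does not depend on the subsequence. This completes the proof of Eq.~(\ref{key}).

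\section{Proof of the Fluctuation Theorem}
\label{sproof1}

\subsection{Evolution during one stage}

For one stage, let $P_\theta=\exp(\theta G_fz^{-1}L_{f,k})$ be the evolution over the time $G_ft_0\theta$, and let ${\cal R}(\sigma)=\int_0^\infty d\theta\,e^{-\sigma\theta}P_\theta$. The semigroup is a contraction for the supremum norm and for the norm $\|V\|^2=\rho^{-1}\overline{z|V|^2}$. For $b=0$, the solution of Eq.~(\ref{resolv}) is $F={\cal R}(\sigma)\phi$.

For the limiting process, let
\begin{equation}
Q_\theta\phi(z)=\mathbb E_z\big[e^{-\lambda{\cal A}(\theta)}\phi(Z(\theta))\big],
\end{equation}
where the particle starts in an additional trap of label $0$ and depth $z\geq0$. This is a semigroup, because the sojourn times are exponential and the traps are Poissonian. The label $a$ is reached with the weight $e^{-(\lambda+\Psi(\sigma))a}$ in the Laplace transform, and a trap of depth $z$ then contributes $z\phi(z)/(1+\sigma z)$. The resolvent ${\cal R}_\infty(\sigma)\phi$ is therefore exactly the function (\ref{finf}) with $b=0$.

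One checks on this formula that the measure $z\,\nu(dz)$ is invariant when $\lambda=0$. By Jensen's inequality, $Q_\theta$ is a contraction of ${\cal H}=L^2(z\,\nu(dz))$ for all ${\rm Re}\,\lambda\geq0$. It is strongly continuous, since $Q_\theta\phi\to\phi$ pointwise as $\theta\to0$. An element of ${\cal H}$ can be regarded as a function of the sample, with $\|\phi\|\leq C\|\phi\|_{\cal H}$.

Equation (\ref{key}) gives $\|{\cal R}(\sigma)\phi-{\cal R}_\infty(\sigma)\phi\|\to0$ for a dense set of $\phi$. The Trotter-Kato theorem, in its version for varying spaces (Ref.~\cite{ek}, Chapter 1, Theorem 6.1), states that for contraction semigroups this implies
\begin{equation}
\|P_\theta\phi-Q_\theta\phi\|\to0\qquad\mbox{for all }\phi\in{\cal H},\mbox{ uniformly for bounded }\theta .
\label{tk}
\end{equation}

The left-hand side of Eq.~(\ref{main}) is the product $P^{(1)}\cdots P^{(J)}1$ of the evolutions of the successive stages. Let $0\leq\chi(z)\leq1$ be continuous with compact support in $(0,\infty)$, and set
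\begin{equation}
V=P^{(2)}\cdots P^{(J)}\chi,\qquad V_\infty=Q^{(2)}\cdots Q^{(J)}\chi .
\end{equation}
Then $|V|\leq1$, and $\|V-V_\infty\|\to0$ by Eq.~(\ref{tk}). Two points remain. The particle starts on a typical site, whereas the norm only controls deep traps, and $\chi$ has to be replaced by $1$.

\subsection{The initial condition}

We need two estimates for the first stage. For any field $W$,
\begin{equation}
\overline{|{\cal R}(\sigma)W|}\leq G_f^{-1}\,\overline{z\,g^*|W|}\leq\|\rho g^*/G_f\|\,\|W\|\leq C_\sigma\|W\| ,
\label{e1}
\end{equation}
because $\rho g^*/G_f$ solves Eq.~(\ref{resolv}) for the force $-f$, with $k=0$, $\phi=0$ and $b=1$. Next, for $|W|\leq2$, for $\delta>0$, and for $\theta$ in a compact subset of $(0,\infty)$,
\begin{equation}
\overline{|P_\theta W|}\leq C\delta^{1-\mu}+C_\delta\|W\| .
\label{e2}
\end{equation}
To see this, let $P^0$ be the semigroup with $k=0$, and let $s=1/(G_ft_0)$. For every $\theta'\in(0,\theta)$, the left-hand side is at most $\overline{\pi_{\theta'/s}\,P^0_{\theta-\theta'}|W|}$. We average over $\theta'$ and separate two regions. By the first bound of (\ref{density}), the region $z<\delta$ contributes at most $C\,\overline{\gamma^*}\,\rho^{-1}\overline{z1_{z<\delta}}\leq C\delta^{1-\mu}$. By the second bound and the Cauchy-Schwarz inequality, the region $z\geq\delta$ contributes at most
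\begin{equation}
e^\theta\,\|\Xi\gamma^*\|_2\,\big(\rho^{-1}\overline{z^{-1}1_{z\geq\delta}}\big)^{1/2}\,\|W\|\leq C_\delta\|W\| .
\end{equation}

Now write
\begin{equation}
P_\theta V=\sigma{\cal R}(\sigma)P_\theta V+P_\theta W,\qquad W=V-\sigma{\cal R}(\sigma)V .
\end{equation}
For $\phi$ continuous with compact support, Eq.~(\ref{key}) shows that ${\cal R}(\sigma)\phi$ converges in mean to the number $h={\cal R}_\infty(\sigma)\phi(0)$, since $z\to0$ in probability. This number depends continuously on $\phi\in{\cal H}$. By Eqs.~(\ref{tk}) and (\ref{e1}), the first term thus converges in mean to
\begin{equation}
\int_0^\infty d\theta'\,\sigma e^{-\sigma\theta'}\,Q_{\theta+\theta'}V_\infty(0).
\end{equation}
This tends to $Q_\theta V_\infty(0)$ as $\sigma\to\infty$, because at a fixed time $\theta>0$ the limiting particle is almost surely inside a trap.

In the second term, $|W|\leq2$ and $\limsup\|W\|\leq C\|V_\infty-\sigma{\cal R}_\infty(\sigma)V_\infty\|_{\cal H}$, which vanishes as $\sigma\to\infty$. We use Eq.~(\ref{e2}) and take in turn $t_0\to\infty$, $\sigma\to\infty$ and $\delta\to0$. The result is
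\begin{equation}
P^{(1)}\cdots P^{(J)}\chi\longrightarrow Q^{(1)}\cdots Q^{(J)}\chi\,(0)\qquad\mbox{in mean}.
\label{withchi}
\end{equation}

\subsection{Removal of the cut-off}

Replacing $\chi$ by $1$ changes the left-hand side of Eq.~(\ref{withchi}) by at most the thermal average of $1-\chi$ at the final time. By Eq.~(\ref{withchi}) with all $k_j=0$, this error converges in mean to $1-\mathbb E\chi(Z(\Theta_J))$. The same number bounds the change of the right-hand side. It vanishes as $\chi$ increases to $1$, which proves Theorem 1.

\section{Proof of the relations for the mean displacement}
\label{sproof2}

\subsection{Properties of the unperturbed dynamics}

The operator $\tau^{-1}L_0$ is self-adjoint and non-positive for the scalar product $(U,V)=\overline{\tau UV}$. Let $u_t=\langle1/\tau_{x(t)}\rangle_0\leq1$, so that $\pi_t=\tau u_t$ at zero force. The function $m(t)=\overline{u_t}=(u_0,u_t)$ is the derivative of $M(t)=R_0(t,0)$. It is decreasing and convex by the spectral theorem, and
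\begin{equation}
(u_t,u_t)=m(2t),\qquad{\cal E}(u_t)\equiv-\overline{u_tL_0u_t}=-m'(2t)\leq\frac{m(t)}t .
\label{energy}
\end{equation}
The Laplace transform of the response is
\begin{equation}
\hat R_f(s,t_w)\equiv\int_0^\infty dt\,e^{-st}\,\partial_tR_f(t,t_w)=\overline{\tau\,u_{t_w}\,g}.
\label{laplace}
\end{equation}
We will invert it by the continuity theorem \cite{feller}. For increasing functions, convergence of the Laplace-Stieltjes transforms implies convergence at the continuity points of the limit. The converse holds when the transforms are bounded.

Let $d\geq2$. Equation (\ref{key}), with $f=k=0$, $\phi=0$ and $b=1$, gives $\rho\,\overline g/G_0\to1/\Psi(\sigma)$. Hence $\rho M(G_0t_0\theta)/G_0\to a_\mu\theta^\mu$, where $a_\mu=\mathbb E{\cal A}(1)$. Since $m$ is monotone,
\begin{equation}
M(t)\sim{\rm const}\;t^\mu\,{\cal G}(t^{-\mu})^{1-\mu},\qquad m(t)\sim\mu M(t)/t .
\label{msd}
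\end{equation}
It follows that $R_0(t,t_w)\sim{\rm const}\;{\cal G}(t_+^{-\mu})^{1-\mu}(t_+^\mu-t_w^\mu)$, uniformly as $t_+\to\infty$. Since $\kappa\leq C\ln t_+$, Eq.~(\ref{ratio}) is a consequence of Eq.~(\ref{fdr}).

We also need the following bound, for all $t\geq0$ and any $D\geq0$ independent of $\tau_0$:
\begin{equation}
\overline{\tau u_tD}\leq C\|D\|_2 .
\label{transfer}
\end{equation}
For $t\leq1$, it follows from Eq.~(\ref{density}) with $s=1$. For $t>1$, put $s=1/t$ and $a=t/{\cal G}(t^{-\mu})$. Equations (\ref{moments}) and (\ref{escape}) give $m(2t)\leq e\,\overline g/t\leq Ca^{\mu-1}$ and $\|\tilde g/\tilde G\|_2\leq Ca^\mu$. We use the Cauchy-Schwarz inequality for $\tau<a$, and Eq.~(\ref{density}) for $\tau\geq a$:
\begin{equation}
\overline{\tau u_tD}\leq\Big[\big(m(2t)\,\overline{\tau1_{\tau<a}}\big)^{1/2}+e\,\|\tilde g/\tilde G\|_2\,{\rm Prob}(\tau\geq a)\Big]\,\|D\|_2 .
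\end{equation}
The square bracket is bounded by Eq.~(\ref{tail}).

To prove that Eq.~(\ref{fdr}) holds uniformly, it is enough to consider sequences along which $t_w/(\kappa t)$ has a finite or an infinite limit.

\subsection{Theorem 2 when $t_w/(\kappa t)$ has a finite limit $\theta_w$}

Choose $t_0=t/{\cal G}(\alpha_f+t_+^{-\mu})$. Then $\ln t_0\sim\ln t_+$, so that $t\sim G_ft_0$, $\kappa\sim G_0/G_f$ and $t_w/(G_0t_0)\to\theta_w$. By Eq.~(\ref{key}), the fields $\rho g/G_f$ for the force $f$ and for the force zero are close to the same function $F_\infty(z)$. Equations (\ref{laplace}) and (\ref{transfer}) then give, for all $\sigma>0$,
\begin{equation}
\frac\rho{G_f}\,\hat R_f\Big(\frac\sigma{G_ft_0},t_w\Big)-\frac\rho{G_0}\,\hat R_0\Big(\frac\sigma{G_0t_0},t_w\Big)\to0 .
\end{equation}
The second term is bounded, since it decreases with $t_w$. It is the transform of the function $\rho R_0(G_0t_0\theta,t_w)/G_0$, which converges to $a_\mu[(\theta_w+\theta)^\mu-\theta_w^\mu]$. By the continuity theorem, $\rho R_f(G_ft_0\theta,t_w)/G_f$ has the same limit. At $\theta=1$ this is Eq.~(\ref{fdr}).

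\subsection{Theorem 2 when $t_w/(\kappa t)\to\infty$}

Here the right-hand side of Eq.~(\ref{fdr}) is equivalent to $t\,m(t_w)$. Let $s=\sigma/t$, and let $\psi=s\tau g=1+L_fg$, whose mean is $1$. By Eq.~(\ref{laplace}) and the continuity theorem, it suffices to show that $\overline{\psi u_{t_w}}\sim m(t_w)$ for each $\sigma$.

Let $H(y)\geq0$ be the kernel of $(\epsilon-L_0)^{-1/2}$. It is summable, and $\sum_yH(y)^2={\cal G}(\epsilon)$. By Eq.~(\ref{cavity}), the trap at the origin changes the sum $\Sigma=\sum_yH(y)\psi(y)$ by
\begin{equation}
\psi\,\Big[H(0)-\sum_{y\neq0}\ell(y)H(y)\Big],\qquad\ell(y)=s\tau_y\,\tilde G(y,0).
\end{equation}
The weights $\ell(y)$ form the law of the position where the reversed walk is killed, so they sum to one. The trap at $x$ gives the translated expression. Equation (\ref{efron}) and Jensen's inequality then yield
\begin{equation}
{\rm Var}\,\Sigma\leq2\sum_x\overline{\psi^2\Big[H(x)^2+\sum_y\ell(y)H(x+y)^2\Big]}=4\,{\cal G}(\epsilon)\,\overline{\psi^2}.
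\end{equation}
Take $\epsilon=1/t_w$. Using $\overline{u_{t_w}^2}\leq m(t_w)$ and Eq.~(\ref{energy}), we obtain
\begin{equation}
\big|\overline{(\psi-1)u_{t_w}}\big|^2\leq{\rm Var}\,\Sigma\;\big[\epsilon\,\overline{u_{t_w}^2}+{\cal E}(u_{t_w})\big]
\leq8\,{\cal G}(1/t_w)\,\overline{\psi^2}\;\frac{m(t_w)}{t_w}.
\end{equation}
Since $\psi\leq(\tilde g/\tilde G)\min(1,s\tau\tilde G)$, Eqs.~(\ref{tail}), (\ref{moments}) and (\ref{escape}) give $\overline{\psi^2}\leq C(sG)^{-\mu}$. With Eq.~(\ref{msd}), we arrive at
\begin{equation}
\left|\frac{\overline{\psi u_{t_w}}}{m(t_w)}-1\right|^2\leq C\left[\frac t{t_w}\,\frac{{\cal G}(t_w^{-\mu})}{{\cal G}(\alpha_f+t^{-\mu})}\right]^\mu .
\end{equation}
If $t\geq\sqrt{t_w}$, the bracket is at most $C\kappa t/t_w$ by Eq.~(\ref{slow}). Otherwise it is at most $Ct_w^{-1/2}\ln t_w$. It tends to zero in both cases, which completes the proof of Theorem 2.

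\subsection{Two inequalities valid in any dimension}

Let $U_t=\int_0^tdt'\,e^{t'\tau^{-1}L_f}u_0$. Duhamel's formula and transposition give
\begin{equation}
R_f-R_0=\int_0^tdt'\;\overline{U_{t-t'}\,(L_{-f}-L_0)\,u_{t_w+t'}} .
\end{equation}
For $s=1/t$ one has $0\leq U_{t-t'}\leq eg$. Moreover $\|(L_{-f}-L_0)u\|_2\leq C|f|\,{\cal E}(u)^{1/2}$. Equation (\ref{energy}) thus gives the first inequality,
\begin{equation}
|R_f(t,t_w)-R_0(t,t_w)|\leq C|f|\,\|g\|_2\int_{t_w}^{t_+}dt'\,\sqrt{m(t')/t'} .
\label{duhamel}
\end{equation}

The second follows from the classical comparison of a generator with its symmetric part \cite{klo}. Since $w_e+w_{-e}\geq1/d$, Eq.~(\ref{stat}) gives $(g,(s-\tau^{-1}L_0)g)\leq(g,(s-\tau^{-1}L_f)g)=\overline g$. Also, $(u_{t_w},(s-\tau^{-1}L_0)^{-1}u_{t_w})=\hat R_0(s,2t_w)$. The Cauchy-Schwarz inequality applied to Eq.~(\ref{laplace}) then reads
\begin{equation}
\hat R_f(s,t_w)^2\leq\hat R_0(s,2t_w)\;\overline g .
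\label{cs}
\end{equation}

\subsection{Theorem 3}

In $d=1$, Eq.~(\ref{mom1d}) gives $M(t)\leq C\xi(t)^2$ for $t\geq1$. Fontes, Isopi and Newman \cite{fin} proved that the disorder averaged law of $x(t)/\xi(t)$ converges to a law that is not concentrated at zero. Hence $M(t)\geq c\,\xi(t)^2$ by Fatou's lemma.

Since $m$ decreases, $[M(nt)-M(t)]/(nt)\leq m(t)\leq M(t)/t$. For a large fixed $n$, this shows that $m(t)$ lies between two constant multiples of $\xi(t)^2/t$ for $t\geq1$. The upper bound also holds for $t<1$, because $m\leq1$. Therefore
\begin{equation}
R_0(t,t_w)\geq c\,\frac t{t_+}\,\xi(t_+)^2,\qquad
\int_{t_w}^{t_+}dt'\,\sqrt{m(t')/t'}\leq C\,\frac t{t_+}\,\xi(t_+).
\end{equation}

Now take $s=1/t$, so that $\|g\|_2\leq Ct^\mu|f|^{\mu-1}$ by Eq.~(\ref{mom1d}). Equation (\ref{duhamel}) gives $|R_f/R_0-1|\leq C(|f|t)^\mu/\xi(t_+)$, which is the first bound of (\ref{oned}). For the second, we have $R_f(t,t_w)\leq e\hat R_f(s,t_w)$, and $\hat R_0(s,2t_w)\leq CR_0(t,t_w)$ because $m$ decreases. Equation (\ref{cs}) then gives $(R_f/R_0)^2\leq C\,\overline g/R_0\leq CY^{\mu-1}$. This proves Theorem 3.

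\section{Conclusion}

We have shown that for $d\geq2$ the symmetry between opposite forces found in Ref.~\cite{monthus} extends at long times to a relation between all sequences of forces. A force accelerates the aging by the factor $\kappa=G_0/G_f$, and the multi-time fronts of a typical sample are given by Eq.~(\ref{main}). For a force switched on at $t_w$:
(i) the Einstein relation is the case $\kappa=1$ of the non-linear relation (\ref{fdr});
(ii) its domain of validity is given by the necessary and sufficient condition (\ref{iff}), which sets no time limit at weak force for $d\geq3$, while in $d=1$ the crossover is located by the bounds (\ref{oned});
(iii) the whole driven front is fixed by the unperturbed one through Eq.~(\ref{front}).

The proofs use a finite number of changes of the force, and hopping rates whose disorder depends only on the departure site. They do not cover rapidly oscillating forces or samples with random barriers. With random barriers the escape rate varies from one deep trap to another, and it would be interesting to know whether a single material time survives at finite force.

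\end{document}
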